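\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\mc{\mathbb{C}}
\def\mr{\mathbb{R}}
\def\mz{\mathbb{Z}}

\begin{document}
\title{A calculus for essential spines of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Label equivariantly the boundary components of the universal cover of a $3$-manifold, and call a spine essential if none of its regions separates two equal labels. We prove that essential spines exist if and only if there are at least four labels, and that they are connected by $2\to3$-moves and lune-moves as soon as there are five. Both bounds are sharp; the results were known for infinitely many labels. As an application we settle a conjecture of Luo on Thurston's gluing equations, which holds with exactly two exceptions.
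\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Matveev--Piergallini calculus relates any two ideal triangulations of a $3$-manifold, but it gives no control on the triangulations met on the way. Such control is often needed. Thurston's gluing equations, and the invariants built on their solutions, ask for a point of the projective line at each vertex of the universal cover, and they degenerate when the two ends of an edge receive the same point. One is thus led to put labels on the vertices and to allow only \emph{essential} triangulations, whose edges join different labels.

Hodgson, Rubinstein, Segerman and Tillmann \cite{HRST} constructed triangulations with essential edges for several classes of manifolds. The strongest general result is due to Kalelkar, Schleimer and Segerman \cite{KSS}: if the set of labels is infinite, essential triangulations exist and are connected by $2\to3$-moves, $0\to2$-moves and their inverses. This leaves out the closed manifolds with finite fundamental group, the representations with finite image (hence all those over finite fields), and the triangulations without loops having a prescribed number of vertices. In these cases a new vertex may be adjacent to every available label, and the two statements are not always true.

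Here we treat an arbitrary set of labels and find the exact thresholds: \emph{four labels are necessary and sufficient for existence; five are sufficient for connectivity, and four are not}. Luo \cite{Luo} conjectured that every closed oriented $3$-manifold other than $S^3$ has a one-vertex triangulation on which Thurston's equations can be solved in some commutative ring. Combining our result with theorems of Zentner \cite{Ze} and of Ghosh, Sivek and Zentner \cite{GSZ}, we show that this is true except precisely for $\mr P^3$ and $L(3,1)$.

Our plan resembles that of Costantino's calculus for branched spines \cite{Co}. There a local constraint forbids reversing the regions one at a time. So a bubble is attached to all the regions concerned at once, and is then slid until bubble and region have exchanged their roles. We insert a bubble of a given colour in every tetrahedron which lacks that colour. All the ways of absorbing the extra vertices of that colour are then visible in a single triangulation, and we pass from one to another by sliding a wall across a bubble.

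Several tools are borrowed. Dipoles and their cancellation come from crystallization theory \cite{FG}. The sliding wall is a coloured version of the membrane used in the proofs of the Matveev--Piergallini theorem, see \cite{RST}. Step 1 below adapts an argument of Izmestiev, Klee and Novik \cite{IKN}, and Lemma \ref{polygon} is essentially due to Gravier and Payan \cite{GP}. The proof does not use \cite{KSS}, and it covers the infinite case as well.

\section{Preliminaries}

Let $M$ be a compact connected $3$-manifold with non-empty boundary. It may be non-orientable and may have boundary spheres. Put $\Gamma=\pi_1(M)$, and let $\widehat M$ be obtained by coning off each boundary component. A \emph{triangulation} of $\widehat M$ is a decomposition into tetrahedra with paired faces, taken up to isotopy, which has the cone points among its vertices. These vertices are called \emph{ideal} and the others \emph{material}. Triangulations without material vertices are called ideal; they are dual to the standard spines of $M$. We use the language of triangulations throughout.

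The \emph{Pachner moves} are the $2\to3$-move, the $1\to4$-move and their inverses. We need two more moves.
\begin{itemize}
\item The \emph{$0\to2$-move} along two triangles $abc$ and $abd$ around an edge $ab$ opens both triangles and inserts two tetrahedra $abcd$, glued to each other along $acd$ and $bcd$. It creates an edge $cd$ and splits $ab$ in two. Dually it is the lune-move along an arc in a region; as usual, the two ends of the arc may lie on the same edge of the spine.
\item The \emph{bubble} on a triangle $abc$ opens it and inserts two tetrahedra $vabc$, glued along their three faces containing the new vertex $v$.
\end{itemize}
A $1\to4$-move in a tetrahedron is a bubble on any one of its faces followed by a $2\to3$-move. We call \emph{inner moves} the $2\to3$-move, the $0\to2$-move and their inverses.

\begin{teo}[Matveev \cite{Ma}, Piergallini \cite{Pi}, Amendola \cite{Am}]\label{MP}
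Any two ideal triangulations of $M$ with at least two tetrahedra are related by $2\to3$-moves and their inverses.
\end{teo}

\begin{teo}[Pachner \cite{Pa}, Casali \cite{Ca}]\label{relative}
Two simplicial triangulations of the $3$-ball which agree on the boundary are related by Pachner moves leaving the boundary unchanged.
\end{teo}

\begin{defi}
A \emph{cusp} is a boundary component of the universal cover of $M$. A \emph{labelling} is a surjective equivariant map $L$ from the set of cusps to a $\Gamma$-set. We denote by $m$ the cardinality, finite or infinite, of this $\Gamma$-set.

Lift a triangulation $T$ to the universal cover. Colour each cusp by its label, and give each material vertex of $T$ a new colour of its own, shared by all its lifts. We call $T$ \emph{proper} if the two ends of every lifted edge have different colours. A proper ideal triangulation, or its dual spine, is called \emph{$L$-essential}.
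\end{defi}

A move is proper if the triangulations before and after it are proper. We write $T\approx T'$ if $T$ and $T'$ are related by proper inner moves. The $0\to2$-move along two faces of one tetrahedron of a proper triangulation is always proper.

A \emph{coloured ball} is a triangulated $3$-ball with coloured vertices in which the ends of each edge have different colours. Its simplices are embedded, but it need not be a simplicial complex. Coloured spheres and polygons are defined in the same way. A coloured ball is \emph{tight} if it has no interior vertex. Moves on balls do not change the boundary: if a boundary triangle is opened, one of its two copies stays on the boundary. We use $\approx$ for balls too, and we write $y*E$ for the cone on $E$ with apex $y$.

\begin{defi}
A \emph{patch} in a proper triangulation, or in a coloured ball, is a coloured ball $P$ mapped to it simplicially and injectively on the interior, with no ideal vertex in its interior. The colours of $P$ are those of its image; in the case of $\widehat M$ they are read on a lift of $P$.
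\end{defi}

Proper inner moves in a patch are proper inner moves of the ambient triangulation. Replacing a patch by a tight ball with the same boundary preserves properness. The star $x*S_x$ of a material or interior vertex $x$, where $S_x$ is the link, is a patch. A patch can be enlarged by attaching an outside tetrahedron along one boundary face, and this creates no interior vertex. In particular, two patches with no common tetrahedron can be joined into one along a shortest path of tetrahedra.

Let $x$ be an interior vertex of a coloured ball $X$. A triangle $t$ of $S_x$ is a \emph{dipole} if the tetrahedron on its other side is $y*t$, where $y\ne x$ has the colour of $x$. To \emph{cancel} it means to replace the patch $(x*S_x)\cup(y*t)$ by the ball $y*(S_x-t)$. The result $X/t$ is a coloured ball with the same boundary, in which $x$ has been absorbed by $y$.

Equivalently, one deletes $x*t$ and $y*t$ and, for each edge $e$ of $t$, identifies the faces left free at $x*e$ and at $y*e$. This description shows that the order in which dipoles of one colour are cancelled is immaterial. It also shows that \emph{cancelling $t$ commutes with every $0\to2$-move or bubble which does not open $t$}.

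A \emph{plug} of a coloured polygon is a triangulation by diagonals whose ends have different colours.

\begin{lem}\label{polygon}
A coloured polygon with at least three colours has a plug. If it has at least four colours, any two plugs are related by flips through plugs.
\end{lem}

\begin{proof}
Suppose that some vertex $v$ is the only one of its colour. Then the fan at $v$ is a plug. Any other plug has a triangle at $v$ whose opposite side is a diagonal, and flipping it gives a plug with one more diagonal at $v$. This proves both assertions in this case.

Suppose now that every colour occurs at least twice, and use induction on the number of vertices. Since there are more than two colours, some vertex has neighbours of different colours. Cutting off this ear loses no colour, so a plug exists.

With four colours there are at least eight vertices, and by induction two plugs with a common ear are related. Every plug has ears at two non-adjacent vertices. Hence two plugs with no common ear have ears, one each, at two non-adjacent vertices. Cutting off both leaves at least three colours, so a third plug has both these ears.
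\end{proof}

\begin{lem}\label{finger}
Let $P$ be a patch in a coloured ball $X$, possibly $P=X$. Call \emph{outer} the triangles of $X$ which are not interior to $P$. Let $e$ be an edge of $\partial P$, and let $z$ be a colour which occurs on $\partial X$ but not on $e$. After some proper $0\to2$-moves along outer triangles, $e$ lies in an outer triangle whose third vertex has colour $z$.

If $t\supset e$ is a triangle of $\partial P$ without the colour $z$, then after one more move the tetrahedron glued to $P$ along $t$ has fourth vertex of colour $z$. The moves do not depend on the interior of $P$, and every tetrahedron they create has a vertex of colour $z$.
\end{lem}

\begin{proof}
Any two outer triangles are joined by a chain of outer triangles meeting along edges, because a chain through the interior of $P$ can be diverted along $\partial P$. So there is a sequence of edges $e=e_0,\dots,e_r$ without the colour $z$ such that $e_{j-1}$ and $e_j$ lie in an outer triangle $t_j$, and $e_r$ lies in an outer triangle $s$ with a vertex of colour $z$. Take $r$ minimal.

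If $r>0$, the $0\to2$-move along $t_r$ and $s$ is proper and splits none of $e_0,\dots,e_{r-1}$. It creates an outer triangle which contains $e_{r-1}$ and has a vertex of colour $z$. By induction we reach $r=0$. The last move is the one along $t$ and $s$.
\end{proof}

\section{A calculus for essential spines of $3$-manifolds}

\begin{teo}\label{main}
Let $M$ be a compact connected $3$-manifold with non-empty boundary, and let $L$ be a labelling with $m$ labels.
\begin{enumerate}
\item $M$ has an $L$-essential ideal triangulation if and only if $m\ge4$.
\item If $m\ge5$, any two $L$-essential ideal triangulations of $M$ are related by $2\to3$-moves, $0\to2$-moves and their inverses, through $L$-essential ideal triangulations.
\item Assertion $(2)$ can fail when $m=4$.
\end{enumerate}
\end{teo}

\begin{proof}
We first connect the triangulations with the help of material vertices, and then get rid of these. The second task is solved inside a ball, where the action of $\Gamma$ on the labels is invisible, and is then reduced to that case. There are five steps:
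\begin{enumerate}
\item we construct proper sequences of moves with extra vertices;
\item we show that two dipoles at the same vertex can exchange their roles;
\item we deduce a calculus for tight balls;
\item we show that a tight patch of $\widehat M$ can be retriangulated at will;
\item we delete the material vertices from a sequence of moves.
\end{enumerate}

\medskip
{\bf Step 1.} We prove the following assertions.
\begin{itemize}
\item[(1a)] Any two $L$-essential ideal triangulations are related by proper Pachner moves.
\item[(1b)] Two tight coloured balls with the same boundary are related by proper Pachner moves in which the interior vertices have colours among any five prescribed ones.
\item[(1c)] A coloured sphere bounds a coloured ball whose interior vertices have colours among any four prescribed ones.
\end{itemize}
In (1a) we may assume that both triangulations have at least two tetrahedra, since for our purposes a preliminary proper $0\to2$-move is harmless.

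Forget the colours for a moment. In case (1a), Theorem \ref{MP} gives a sequence of Pachner moves. In case (1b) we reduce to Theorem \ref{relative} as follows. Run through the faces of a ball $F$ in order of decreasing dimension, as for the barycentric subdivision. Each time, replace the union of the tetrahedra containing the face by the cone on its boundary from a new interior vertex. This is a $1\to4$-move followed by $2\to3$-moves and, for an interior edge, a final $3\to2$-move. If the face lies on the boundary, set aside the new tetrahedra over the boundary triangles containing it, and continue in the remaining ball. In the end $F$ has become its barycentric subdivision, which is simplicial, surrounded by a collar depending only on $\partial F$.

Regard each move of the sequence as the gluing of a $4$-simplex on top of the current triangulation. Let $W$ be the resulting complex, and let $A$ be the union of the cells belonging to the first or to the last triangulation. Perform a stellar subdivision at every cell of $W$ not in $A$, in order of decreasing dimension. Now every edge with both ends in $A$ lies in $A$, and no vertex outside $A$ carries a loop. In case (1a) the subdivided complex is therefore proper, when each new vertex is given its own colour.

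In case (1b), call the prescribed colours $0,\dots,4$ and colour the vertices outside $A$ one at a time. Call an edge \emph{bad} if its ends are both coloured and have the same colour. Assume there is none, and give the next vertex the colour $0$. For $j=0,1,2,3$ in turn, subdivide all the bad edges stellarly and give the new vertices the colour $j+1$.

We claim that, before round $j$, all bad edges have colour $j$ and lie outside $A$, each simplex contains at most one of them, and each maximal simplex containing one also has vertices of the colours $0,\dots,j-1$. This is clear for $j=0$. A bad edge present after round $j$ contains a new vertex. A maximal simplex containing it is therefore half of one which contained a bad edge before, so it has the colours $0,\dots,j$ and exactly two vertices of colour $j+1$. This proves the claim. After round $3$ such a simplex would have six vertices, so no bad edge is left. Applied to the cone on a sphere, the same procedure ends one round earlier and proves (1c).

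It remains to read the subdivided complex as a sequence of moves. Place a $4$-simplex of $W$ in $\mr^4$ so that the tetrahedra removed by the corresponding move form its lower boundary and no tetrahedron of its subdivision is vertical. An iterated stellar subdivision of a simplex consists of the domains of linearity of a convex function. The vertical derivative of this function is constant on each small $4$-simplex, and increases when we pass upwards to a neighbour. Laying down the small simplices in the order of this derivative therefore leads from the subdivided lower boundary to the subdivided upper boundary by Pachner moves. All the triangulations met lie in the subdivided $W$, so they are proper. The first and the last have not been subdivided.

\medskip
{\bf Step 2.} \emph{Let $X$ be a coloured ball with at least five colours on its boundary, and let $x$ be an interior vertex. If two triangles $f,f'$ of $S=S_x$ are dipoles, then $X/f\approx X/f'$.}

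Let $\ell$ be the colour of $x$. Let $y$ and $y'$ be the vertices beyond $f$ and $f'$; they may coincide in $X$. Consider the patch
$$P=(y*f)\cup(x*S)\cup(y'*f').$$

We first reduce to the case in which $f$ and $f'$ are adjacent in $S$. Choose a simple path of triangles $f=s_0,s_1,\dots,s_r=f'$, and let $e_j$ be an edge shared by $s_{j-1}$ and $s_j$. For $j=1,\dots,r-1$ in turn, perform in $P$ the $0\to2$-move along $y*e_j$ and $s_j$. It makes $s_j$ a dipole between $x$ and $y$. These moves open neither $f$ nor $f'$, so they commute with both cancellations. Afterwards all the $s_j$ are dipoles, and it is enough to compare consecutive ones.

So let $f$ and $f'$ share an edge $e=ab$. Choose a colour of $\partial X$ different from $\ell$ and from those of $a$ and $b$. By Lemma \ref{finger} we may assume that $e$ lies in an outer triangle $abz_1$ with $z_1$ of this colour. Perform the $0\to2$-move along $y*e$ and $abz_1$. Then perform the one along $y'*e$ and $abz_1$, taking the copies of these triangles which lie around the same copy of $e$ as $P$ does. Now two tetrahedra $y*abz_1$ and $y'*abz_1$ are glued to each other along $abz_1$, and to $P$ along $y*e$ and $y'*e$. Add them to the patch, and repeat the construction at the edge $az_1$ with a fifth colour. We obtain a patch
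$$P^+=P\cup(y*Z)\cup(y'*Z),\qquad Z=abz_1\cup az_1z_2 .$$
The arc $\gamma=\partial Z-e$ carries four different colours, none of them $\ell$. All these moves are made outside the interior of $P$, so they apply equally to $X/f$ and to $X/f'$.

We now slide a wall across $x*S$. Let $E\subset S$ be a disc which is a union of triangles and contains $f$ but not $f'$, and let $E'$ be the complementary disc. The edge $e$ lies on $\partial E$. Let $D$ be a plug of the polygon $(\partial E-e)\cup\gamma$, which has at least four colours. Put
$$P(E,D)=y*\big((E-f)\cup D\big)\ \cup\ y'*\big((E'-f')\cup D\big).$$
Each cone is taken over a disc, and the two cones are glued along $D$. So $P(E,D)$ is a coloured ball with the boundary of $P^+$. For $E=f$ and $D=f\cup Z$ it is $P^+/f'$. For $E'=f'$ and $D=f'\cup Z$ it is $P^+/f$.

A flip of $D$ changes $P(E,D)$ by a proper $2\to3$-move on the side of $y$, followed by a $3\to2$-move at the old diagonal. By Lemma \ref{polygon}, the class of $P(E,D)$ depends only on $E$.

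The dual graph of $S$ is cubic and has no bridge, hence no cut vertex. So the triangles can be numbered $f=t_0,t_1,\dots,t_N=f'$ in such a way that all initial and all final segments are connected in the dual graph (an $st$-numbering \cite{LEC}). Then $E_i=t_0\cup\dots\cup t_i$ is a disc for $i<N$.

Suppose that $t_i$, with $0<i<N$, shares just one edge $d$ with $E_{i-1}$. Attaching a copy of $t_i$ to a plug $D$ for $E_{i-1}$ gives a plug $D'$ for $E_i$. The ball $P(E_i,D')$ is obtained from $P(E_{i-1},D)$ by the $0\to2$-move along $y*d$ and $t_i$; the two new tetrahedra are the cones from $y$ on $t_i$ and on its copy. Otherwise $t_i$ shares just one edge with the complement of $E_i$, and the same argument applies backwards, with $y'$ in place of $y$. Hence $P^+/f'\approx P^+/f$.

\medskip
{\bf Step 3.} We prove the following assertions.
\begin{itemize}
\item[(3a)] A coloured sphere with at least four colours bounds a tight coloured ball.
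\item[(3b)] If two tight coloured balls $F,F'$ have the same boundary, and it carries at least five colours, then $F\approx F'$.
\end{itemize}

Fix a coloured sphere and a colour $\ell$ occurring on it. Call a simplex \emph{free} if it has no vertex of colour $\ell$. Apply Lemma \ref{finger} to each free boundary triangle. This gives a collar $C$, the same for every coloured ball $F$ bounded by the sphere, such that $C\cup F\approx F$, no tetrahedron of $C$ is free, and every free triangle of $\partial F$ is a face of a tetrahedron of $C$.

Let $F^\ell$ be obtained by a $1\to4$-move, with new vertex of colour $\ell$, in every free tetrahedron of $F$. Define a graph $G$ as follows. Its nodes are the interior vertices of colour $\ell$ of $F^\ell$, together with one root which stands for all the boundary vertices of colour $\ell$. It has an arc for each free triangle of $F^\ell$, joining the two opposite vertices in $C\cup F^\ell$.

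The dual graph of $F^\ell$, with one node added for the outside, is connected and has even degrees, so it has no bridge. The graph $G$ is obtained from it by contracting the arcs dual to triangles which are not free. Hence $G$ is connected and has no bridge.

Choose a spanning tree of $G$ and cancel the corresponding dipoles of $C\cup F^\ell$, starting from the root. The resulting ball $\Phi(F)$ has no interior vertex of colour $\ell$, and its other interior vertices are those of $F$. Applying (1c) with four colours of the sphere, and then this construction for each of the four, proves (3a).

Assume from now on that the sphere has at least five colours. Any two spanning trees are related by a sequence of exchanges of one arc. For one exchange, cancel first the arcs common to the two trees. One interior vertex of colour $\ell$ remains, with two dipoles, and Step 2 applies. So $\Phi(F)$ is well defined up to $\approx$.

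If $F$ has no interior vertex of colour $\ell$, then $\Phi(F)\approx F$. Indeed, a $1\to4$-move followed by the cancellation of one of the new dipoles is a $2\to3$-move, and we may proceed outwards from the root.

We claim that a proper inner move or bubble $F\to F'$ changes $\Phi(F)$ only by proper inner moves, together with one bubble of the same colour if the move is a bubble of a colour other than $\ell$. Consider first three operations on balls without free tetrahedra.
\begin{itemize}
\item[$(\alpha)$] The cancellation of a dipole of colour $\ell$ inside the ball, or its inverse. A bubble of colour $\ell$ is such an inverse. Choosing a tree which contains the dipole, we see that $\Phi$ is unchanged.
\item[$(\beta)$] A $0\to2$-move or a bubble which opens no free triangle. This only adds loops to $G$. We keep the tree, and the move commutes with the cancellations.
\item[$(\gamma)$] A $0\to2$-move which opens exactly one free triangle $t$. Since $G$ has no bridge, some spanning tree avoids $t$. It remains a spanning tree after the move, and again the move commutes with the cancellations.
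\end{itemize}
It is enough to pass from $F^\ell$ to $F'^\ell$ by such operations. A $0\to2$-move or a bubble having a vertex of colour $\ell$ is already of this form. The other cases are the following.

\emph{A $2\to3$-move replacing $abcd$, $abce$ by three tetrahedra around $de$.} If $d$ or $e$ has colour $\ell$, then $F'^\ell=F^\ell/abc$. If $a$ has colour $\ell$, then $F'^\ell/cde$ is obtained from $F^\ell$ by the $0\to2$-move along $abd$ and $abe$; the cases of $b$ and $c$ are the same. If no vertex has colour $\ell$, cancel $abc$ in $F^\ell$, and call $w$ the apex of the resulting cone on the boundary of the bipyramid. The $0\to2$-move along $wad$ and $wae$ then gives $F'^\ell$ with $bde$ and $cde$ cancelled.

\emph{A $0\to2$-move along free triangles $abc$ and $abd$.} In $F^\ell$ make a bubble $w$ of colour $\ell$ on $abc$, then the $0\to2$-move along $wab$ and $abd$, then the one along $wbc$ and $wbd$. The result is $F'^\ell/acd$.

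\emph{A bubble $v$, not of colour $\ell$, on a free triangle $abc$.} In $F^\ell$ make a bubble $w$ of colour $\ell$ on $abc$, then a bubble $v$ on $wab$, then the $0\to2$-move along $wbv$ and $wbc$. The result is $F'^\ell/vac$.

This proves the claim. To obtain (3b), join $F$ to $F'$ by (1b), using five colours of the boundary, and write the $1\to4$-moves in terms of bubbles. Applying $\Phi$ to the whole sequence gives a sequence from $F$ to $F'$ in which no interior vertex has colour $\ell$, and no new colour has appeared on interior vertices. After doing this for the five colours in turn, only inner moves are left.

\medskip
{\bf Step 4.} \emph{Let $m\ge5$, let $T$ be a proper triangulation of $\widehat M$, and let $T'$ be obtained by replacing a tight patch $P$ by another tight ball with the same boundary. Then $T\approx T'$.}

By (3b) it is enough to enlarge $P$ to a tight patch with at least five colours, after some proper moves which do not depend on the interior of $P$.

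Attach tetrahedra to $P$ until we have a tight patch $B$ containing all the tetrahedra of $T$. We are done unless the set $\Lambda$ of colours of $B$ has exactly four elements. The translates of a lift of $B$ tile the universal cover, and $m\ge5$. So there is a face $f$ of $\partial B$ across which lies a translate $gB$ with $g\Lambda\ne\Lambda$. Let $f'$ be the face of $\partial B$ paired with $f$.

Apply Lemma \ref{finger} in the ball $B$ to cover $f$ and $f'$. The outermost copies of $f$ and $f'$ now belong to tetrahedra $Q$ and $Q'$ outside $B$, both with colour set $\Lambda$. If $Q=Q'$, make one more $0\to2$-move, along $f$ and a third face of $Q$, to obtain $Q\ne Q'$.

In $\widehat M$ the tetrahedra $Q$ and $Q'$ are glued along $f$. They form a patch with colour set $\Lambda\cup g\Lambda$, which has five elements. We join this patch to $B$.

\medskip
{\bf Step 5.} Let $T$ be proper, let $x$ be a material vertex, and let $m\ge4$. An \emph{$x$-patch} is a patch whose only interior vertex is $x$ and whose boundary has at least four colours. By (3a) it can be replaced by a tight ball. We call the result a \emph{deletion of $x$}.

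If $S_x$ has at least four colours, the star of $x$ is an $x$-patch. Suppose that $S_x$ has three colours, and call \emph{exit} a triangle of $S_x$ beyond which lies a tetrahedron not containing $x$. If there were no exit, the stars of the lifts of $x$ would tile the universal cover, and adjacent links would have the same three colours. This contradicts $m\ge4$. The triangles of $S_x$ are even in number, and those which are not exits are glued in pairs. So there are at least two exits. The star, with the tetrahedron beyond one exit attached, is an $x$-patch.

We call \emph{minimal} the $x$-patches just described. Every $x$-patch contains a minimal one.

We can now prove assertion (1). The barycentric subdivision of an ideal triangulation is proper. If $m\ge4$, deleting its material vertices one by one gives an $L$-essential ideal triangulation. Conversely, a proper tetrahedron needs four labels.

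Let now $m\ge5$. We establish three properties of deletions.

\emph{All deletions of $x$ are equivalent.} By Step 4, this holds for the deletions made in one $x$-patch. A deletion made in a smaller $x$-patch is also a deletion in a larger one. So we only have to compare the minimal patches given by two exits $t$ and $t'$. If different tetrahedra lie beyond them, the union of the two patches is an $x$-patch.

Suppose that the same tetrahedron $\Delta$ lies beyond both. Retriangulate $\Delta$ by the $0\to2$-move along $t$ and a face other than $t'$. This changes only the interiors of the two patches, so it does not change their deletions. Now different tetrahedra lie beyond $t$ and $t'$, and the previous case applies. We write $T-x$ for any deletion of $x$.

\emph{If $T\to T'$ is a proper inner move, then $T-x\approx T'-x$.} A $2\to3$-move always takes place in an $x$-patch. If $x$ is one of its five vertices, take the union of the bipyramid and the star of $x$. Otherwise join these two patches by a path. So $T$ and $T'$ have a common deletion.

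Consider a $0\to2$-move along $t_1=abc$ and $t_2=abd$. If $x$ is $a$ or $b$, the move takes place in the star of $x$, and again there is a common deletion. Otherwise at most one of $t_1,t_2$ contains $x$. The interior triangles of a minimal patch are those containing $x$ and possibly one exit, which we may choose in at least two ways. So there is a minimal patch $P$ whose interior misses one of the two triangles, say $t_2$. Let $F$ be a tight ball with boundary $\partial P$.

If $t_1$ is not interior to $P$ either, the move commutes with the replacement of $P$ by $F$. If $t_1$ is interior to $P$, then $ab$ lies on $\partial P$, and $P$ with the two new tetrahedra is an $x$-patch $P'$ of $T'$. A tetrahedron of $F$ containing $ab$ has a face $abc'$ such that $c'$ and $d$ have different colours. The $0\to2$-move along $abc'$ and $t_2$ is proper, and it turns $F$ into a tight ball with boundary $\partial P'$. So a deletion of $x$ from $T'$ is obtained from a deletion of $x$ from $T$ by a proper $0\to2$-move.

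\emph{If $T'$ is obtained from $T$ by a $1\to4$-move with new vertex $v$, then $T'-x$ is obtained from $T-x$ by proper inner moves and one $1\to4$-move with new vertex $v$.} Up to a $2\to3$-move, $T'$ is obtained by a bubble on a triangle $t$ not containing $x$. Choose a minimal patch whose interior misses $t$. The bubble commutes with the replacement of this patch.

To prove assertion (2), join the two given triangulations as in (1a). Each material vertex $x$ of the sequence is created by a $1\to4$-move and removed by a $4\to1$-move. Replace every triangulation $T$ between these two moves by $T-x$. At both ends of this stretch the triangulation without $x$ is itself a deletion of $x$. By the three properties above, we obtain a proper sequence of inner moves, $1\to4$-moves and $4\to1$-moves with the same ends, in which one material vertex fewer is created. By induction we reach a sequence of proper inner moves between ideal triangulations.

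Finally we prove assertion (3). Let $M$ be $S^3$ minus eight balls, with four labels each used twice. No proper $2\to3$-move exists, because it would need five labels. A $0\to2$-move adds two tetrahedra with the same vertices. So, for each set of four cusps, the parity of the number of tetrahedra with these vertices is invariant. The boundary of the $4$-dimensional cross-polytope, with opposite vertices labelled alike, is an $L$-essential triangulation in which sixteen of these numbers are odd. The double of a tetrahedron with four bubbles, one of each colour, is an $L$-essential triangulation in which they are all even.
\end{proof}

\section{Applications to closed manifolds}

Let $N$ be a closed connected $3$-manifold. A one-vertex triangulation of $N$ is called \emph{essential} if no edge is null-homotopic. Apply Theorem \ref{main} to $N$ minus a ball, giving all the cusps different labels.

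\begin{cor}\label{onevertex}
$N$ has an essential one-vertex triangulation if and only if $|\pi_1(N)|\ge4$. If $|\pi_1(N)|\ge5$, any two of them are related by inner moves through essential one-vertex triangulations.
\end{cor}

Next remove several balls, and label each cusp by the boundary sphere which it covers. The essential triangulations are then those without loops, the quasi-regular triangulations of \cite{BB}.

\begin{cor}
Two triangulations of $N$ without loops, with the same set of at least five vertices, are related by inner moves through triangulations without loops.
\end{cor}

Let now $N$ be oriented. \emph{Thurston's equations} over a commutative ring $R\neq0$ ask for shapes $z,z',z''\in R$ on the three pairs of opposite edges of each tetrahedron, in the cyclic order given by the orientation. They must satisfy $z'(1-z)=z''(1-z')=z(1-z'')=1$, and the product of the shapes around each edge must be $1$. We use three known results.
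\begin{itemize}
\item If the equations have a solution, no edge which is a loop is null-homotopic \cite{Luo}.
\item If $H_1(N;\mz)=0$ and $N\ne S^3$, then $\pi_1(N)$ has an irreducible representation in $SL(2,\mc)$ \cite{Ze}.
\item The same holds if $H_1(N;\mz)$ is $\mz/2$ or $\mz/3$ and $N$ is neither $\mr P^3$ nor $\pm L(3,1)$ \cite{GSZ}.
\end{itemize}

\begin{cor}
For a closed connected oriented $3$-manifold $N$ the following are equivalent:
\begin{enumerate}
\item Thurston's equations on some one-vertex triangulation of $N$ have a solution in some commutative ring;
\item they have a solution, on some one-vertex triangulation, in a finite field;
\item $N$ is not homeomorphic to $S^3$, $\mr P^3$ or $L(3,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (2) implies (1). If (1) holds, the triangulation is essential, so $|\pi_1(N)|\ge4$ and (3) follows.

Assume (3). We first find a field $k$ and a representation $\rho\colon\pi_1(N)\to PGL(2,k)$ whose image has at least four elements. If $|H_1(N;\mz)|\le3$, take $k=\mc$ and the irreducible representation quoted above; its image in $PGL(2,\mc)$ is not cyclic. Otherwise $H_1(N;\mz)$ has a quotient which is either finite cyclic of order at least four, or $(\mz/p)^2$ with $p=2$ or $3$. The first acts faithfully by rotations of the complex projective line. The second acts faithfully by translations of the line over $k=\overline{\mathbb F}_p$.

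In each case there is a point $u\in P^1(k)$ with trivial stabilizer in the image of $\rho$. Identify the cusps of $N$ minus a ball with $\pi_1(N)$, and put $L(g)=\rho(g)u$. Then $m\ge4$, and Theorem \ref{main} gives an $L$-essential one-vertex triangulation. The four labels of each lifted tetrahedron are distinct points of $P^1(k)$, and their cross-ratios solve Thurston's equations. These shapes generate a finitely generated ring, and reducing modulo a maximal ideal gives a solution in a finite field.
\end{proof}

\begin{rem}
We do not give a calculus for four labels, where by Theorem \ref{main}(3) some further move is needed. Nor do we decide when the $0\to2$-moves can be dispensed with; for infinitely many labels this is the subject of \cite{KSS2}.
\end{rem}

\end{document}
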